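# The non-even log-free curve for arbitrary Darboux–Treibich–Verdier weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the irreducible components and the genus of the log-free curve of the generalized Lamé equation with arbitrary integral weights at the half-periods and weight ½ at a generic pair ±p. The non-even part is one smooth irreducible curve, and it meets the even component transversally in an explicit number of points. This extends the decomposition theorem of Kuo and Liang to all weights and proves their genus conjecture.

## 1. Known results and the new theorem

Let $E=\mathbb C/(\mathbb Z+\mathbb Z\tau)$ and $p\in E\setminus E[2]$. Attach integers $n_0\ge n_1\ge n_2\ge n_3\ge0$ to the four half-periods, in any order, and attach the weight $\frac12$ to $\pm p$. Let $p_1,\dots,p_r$ be the points of positive weight, with weights $m_i$. A *potential* is an elliptic function with no other poles such that
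$$q=\frac{m_i(m_i+1)}{(z-p_i)^2}+\frac{t_i}{z-p_i}+O(1).$$
Potentials form an affine space of dimension $r$.

The equation $y''=qy$ has no logarithmic solution at $p_i$ exactly when the Frobenius obstruction $F_i(q)$ vanishes. The *log-free curve* is $V=\{F_1=\dots=F_r=0\}$.

Put $\iota q(z)=q(-z)$. At a half-period, $F_i$ has odd weighted degree $2m_i+1$ in the Laurent coefficients of $q$, so $F_i\circ\iota=-F_i$. The even potentials in $V$ form a component $V^{(0)}\simeq\mathbb A^1$, studied by Chen, Kuo and Lin [CKL]. Let $V^{(1)}$ be the union of the other components. Set
$$N=\sum n_i,\qquad W_k=\#\Big\{\mu\in\mathbb Z^4:\ |\mu_i|\le n_i,\ \sum\mu_i=k\Big\}.$$

**Chou, Wang and Wu** [CWW] proved the following facts, which we use. Give the residues $t_i$ degree 1 and the additive constant $c$ of the potential degree 2.

* **(C1)** Up to a constant, the leading form of $F_i$ is $\prod_{\mu=-m_i}^{m_i}(t_i-2\mu\sqrt c)$.
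* **(C2)** These forms and $\sum t_i$ generate the ideal $J$ of leading forms of $V$. Both $J$ and the ideal of $V$ define reduced curves without isolated points.
* **(C3)** The compactification $\overline V$ has arithmetic genus $p_a=N(W_0+W_1)-\prod(2n_i+1)+1$. See also [KL, §9.1].

The points at infinity are smooth. They correspond to the pairs $\pm(\mu_i)$ with $\mu_i\in\{-m_i,-m_i+1,\dots,m_i\}$ and $\sum\mu_i=0$.

**Kuo and Liang** [KL] proved that for $(n,0,0,0)$ the curve $V^{(1)}$ is a line meeting $V^{(0)}$ once, and they identified its monodromy with that of the Lamé equation. For $(1,1,0,0)$ they showed that $V^{(1)}$ generically has genus one. They conjectured that, generically, the sum of the genera of the non-even components vanishes exactly when at most one $n_i$ is positive. To my knowledge, the components and their genera were not known for other nonzero weights.

Define
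$$I=\begin{cases}\min\{2(N-n_0)+1,\ N\},&N\text{ even},\\ \min\{2(N-n_0)+1,\ N+2n_3+1\},&N\text{ odd}.\end{cases}$$

**Theorem.** *Let $N\ge1$. For $(E,p)$ outside a proper algebraic subset of the moduli space, the following hold.*

1. *$\overline V^{(1)}$ is smooth and irreducible.*
2. *It meets $\overline V^{(0)}$ in exactly $I$ points, all ordinary nodes of $\overline V$.*
3. *The genera of $\overline V^{(1)}$ and $\overline V^{(1)}/\iota$ are*
$$g=N(W_0+W_1)-\prod_{i=0}^3(2n_i+1)+2-I,\qquad \hat g=\frac{2g+2-I-W_1}{4}.$$

| weights | $I$ | $g$ | $\hat g$ |
|---|---|---|---|
| $(n,n,0,0)$ | $2n$ | $(2n-1)^2$ | $(n-1)(2n-1)$ |
| $(m,n,0,0)$, $m>n$ | $2n+1$ | $2n(2n-1)$ | $2n(n-1)$ |
| $(1,1,1,0)$ | 4 | 10 | 3 |
| $(1,1,1,1)$ | 4 | 57 | 24 |

**Corollary.** *The Kuo–Liang conjecture holds. Moreover, $g=1$ only for $(1,1,0,0)$.*

*Proof.* Since $\hat g\ge0$, we have $2g+2\ge I+W_1$. If $n_1\ge1$, then $W_1\ge2$ and $I\ge2$, with $I=2$ only for $(1,1,0,0)$. If $n_1=0$, then $V^{(1)}$ is a line or is empty [KL]. ∎

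Genericity is necessary, since the genus for $(1,1,0,0)$ drops at special $p$ [KL].

The case $n_1=0$ is in [KL], so **we assume $n_1\ge1$ from now on**. We degenerate $E$ to a cycle of four spheres. We count the even singular points in §5, exclude all others in §6, and prove irreducibility in §7. The properties in question are constructible in $(E,p)$, so it suffices to establish each on a Zariski-dense set.

## 2. Persistent singular points have odd tangent vectors

The operator
$$\mathcal L\Omega=-\tfrac12\Omega'''+2q\Omega'+q'\Omega$$
is skew-adjoint, and its kernel is spanned by products of solutions of $y''=qy$. If $\dot q=\mathcal L\Omega$, then $\dot y=\Omega y'-\frac12\Omega'y$ solves the variational equation. For elliptic $\Omega$, such a variation therefore preserves the monodromy up to conjugation.

The next lemma is an infinitesimal form of the symplectic duality between accessory parameters and moduli; compare [Iw, Ka]. We assume $0<\operatorname{Im}p<\frac12\operatorname{Im}\tau$.

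**Lemma 1.** *Let $q$ be a singular point of $V$ that belongs to a holomorphic family of log-free potentials parametrized by a neighbourhood of $(\tau,p)$. Suppose its monodromy group is not scalar; this is automatic if $\dim T_qV=2$. Then $T_qV$ contains a nonzero odd function $\phi=\mathcal L\Omega$, where $\Omega$ is elliptic with poles only at the $p_i$.*

*Proof.* Let $y_i$ be a solution with exponent $-m_i$ at $p_i$. Variation of constants gives $dF_i(\psi)=\operatorname{Res}_{p_i}\psi y_i^2$, up to a nonzero factor.

There are $r$ equations in $r$ variables, so the linear relations $\sum k_i\operatorname{Res}_{p_i}\psi y_i^2=0$ form a space of dimension $\dim T_qV\ge2$. By Serre duality, they correspond bijectively to elliptic functions $\Omega$, regular elsewhere, with
$$\Omega=k_iy_i^2+e_i,\qquad e_i=O(z-p_i).$$
For such $\Omega$, the function $\phi=\mathcal L\Omega$ equals $\mathcal Le_i$ near $p_i$, so it has at most simple poles. Skew-adjointness gives $\operatorname{Res}_{p_i}\phi y_i^2=0$. Thus $\phi\in T_qV$.

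Every elliptic solution of $\mathcal L\Omega=0$ has the displayed form. These solutions form a space of dimension 3 if the monodromy is scalar, and at most 1 otherwise. This proves the remark about $\dim T_qV=2$, and it lets us choose $\phi\ne0$.

Let $\partial$ be a derivative in $(\tau,p)$ along the given family. The local monodromies are constant, so $\operatorname{Res}_{p_i}y_i^2\partial q=0$. Also $\partial q+(\partial p_i)q'$ has at most a simple pole at $p_i$. Hence
$$\operatorname{Res}_{p_i}\Omega\,\partial q=-\partial p_i\operatorname{Res}_{p_i}q'e_i=\partial p_i\operatorname{Res}_{p_i}\phi .$$
Integrate $\Omega\,\partial q$ around a period parallelogram whose lower side lies just below $\mathbb R$. Since $\partial q(z+\tau)=\partial q(z)-(\partial\tau)q'(z)$, we get
$$2\pi i\sum_i\partial p_i\operatorname{Res}_{p_i}\phi+\partial\tau\int_{z_0}^{z_0+1}\phi\,dz=0.$$

Let $\gamma_1,\dots,\gamma_4$ be the horizontal periods of $\phi$ just above $0,\ p,\ \tau/2,\ \tau-p$. The choices $\partial=\partial_p$ and $\partial=\partial_\tau$ give $\gamma_1+\gamma_4=\gamma_2+\gamma_3=0$. So the even part of $\phi$ has no residues and has period zero. It therefore vanishes. ∎

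## 3. The degeneration

Put $x=e^{2\pi iz}$, $u=e^{2\pi ip}$ and $uv=e^{\pi i\tau}$. From now on the independent variable is $w=\log x$, and $q$ is rescaled accordingly.

Translations by half-periods and changes of lattice basis permute the half-periods arbitrarily. So we may place the weights $(n_3,n_0)$ at $x=1,-1$, and $(n_2,n_1)$ at $x=uv,-uv$.

For small $u,v$, the torus is a cycle of four *pieces* $A,+,B,-$. They contain $\pm1$, $u$, $\pm uv$ and $u^{-1}$ respectively. They are joined by four *necks*:

* neck 1 is $|u|<|x|<1$, and neck 4 is its image under $x\mapsto1/x$;
* neck 2 is $|uv|<|x|<|u|$, and neck 3 is its image under $x\mapsto1/x$.

Each of $A,B$ carries weights $(n,n')$ with $0\le n\le n'$ and $n'\ge1$. The map $x\mapsto uv/x$ exchanges the roles of $(A,u)$ and $(B,v)$.

Let $c_j$ be the constant Laurent coefficient of $q$ in neck $j$. Let $H_A,H_B$ be the residues of $q\,dw$ at $x=1$ and $x=uv$. These are affine coordinates on the space of potentials, and
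$$\iota(c_1,c_2,c_3,c_4,H_A,H_B)=(c_4,c_3,c_2,c_1,-H_A,-H_B).$$
Write $F_A,F_A',F_B,F_B'$ for the obstructions at $1,-1,uv,-uv$. *If $n=0$ on a piece, the corresponding $H$ is zero, and both it and the unprimed $F$ are omitted.*

With $\rho_k(x)=x/(1-x)^k$, and summing over the poles $b\in\mathbb C^*$, we have
$$q=c_1+\sum_{|b|\ge1}\big[m_b(m_b+1)\rho_2-t_b\rho_1\big](x/b)+\sum_{|b|<1}\big[m_b(m_b+1)\rho_2+t_b\rho_1\big](b/x).\tag{1}$$
So on each piece, $q$ extends holomorphically to $(u,v)$ in a bidisc $U$ about $0$. At $u=v=0$ the pieces become spheres. The log-free equations define a family $\mathcal V\to U$, with central fibre $V_0$.

**Lemma 2.** *The map $\mathcal V\to U\times\mathbb C_{c_1}$ is finite and flat, and it is unramified for large $|c_1|$. All fibres of $\mathcal V\to U$ are reduced curves. The set $\mathcal S$ of their singular points is finite over $U$.*

*Proof.* The leading forms in (C1) do not depend on $(u,v)$. By (C2), $\mathbb C[t_i,c_1]/J$ is a finite free $\mathbb C[c_1]$-module. A monomial basis of it generates the coordinate ring of $\mathcal V$ over $\mathcal O(U)[c_1]$. These generators satisfy no relation, because by (C2) they satisfy none when $uv\ne0$.

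This gives flatness. It also shows that every fibre has the reduced associated graded ring $\mathbb C[t_i,c_1]/J$, and hence is reduced. The leading forms have simple roots in $t_i$ when $c_1\ne0$, so there is no ramification for large $|c_1|$. The last assertion follows. ∎

Put
$$\xi=c_2-c_1,\quad \eta=c_3-c_4,\quad X=-2uH_A,\quad Y=2vH_B.$$
By (1), the potential on the pieces $\pm$ is holomorphic in $(c_j,X,Y,u,v)$. Treating $X,Y$ as independent variables and setting $u=v=0$, the potential on the piece $+$ is
$$q=c_1+\frac34\frac{\zeta}{(\zeta-1)^2}-\frac{\xi}{\zeta-1}+X\zeta+\frac Y\zeta,\qquad \zeta=x/u.\tag{2}$$
It is log-free at $\zeta=1$ exactly when
$$c_1=(\xi-\tfrac14)^2-X-Y,\quad\text{equivalently}\quad c_2=(\xi+\tfrac14)^2-X-Y.\tag{3}$$

Thus, near any point $q_0\in V_0$, the log-free conditions at $u^{\pm1}$ define a manifold $\mathcal N\supset\mathcal V$ with coordinates $(\xi,\eta,H_A,H_B,u,v)$. Let $\Delta_+$ and $\Delta_-$ be the traces of the monodromy around necks 1 and 4. On $\mathcal N$, the $c_j$ and $\Delta_\pm$ are holomorphic functions of $(\xi,\eta,X,Y,u,v)$, and the traces around necks 2 and 3 are $-\Delta_\pm$. On $\mathcal V$ we have $\Delta_+=\Delta_-$.

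If $q_0$ has coordinates $\xi_0,\eta_0$, put
$$a_1=2\xi_0-\tfrac12,\quad a_2=a_1+1,\quad a_4=2\eta_0-\tfrac12,\quad a_3=a_4+1.$$
Then $c_j(q_0)=a_j^2/4$. If one $a_j$ is an integer, then all are, and we call $q_0$ *resonant*.

**Lemma 3.** *For the model (2)–(3), write $\Delta_+=2\cos2\pi(\nu-\frac14)$, with $\nu=\xi$ at $X=Y=0$. If $a_1\notin\mathbb Z$, the level set $\nu=\xi_0$ is*
$$\xi=\xi_0+\frac X{a_2}+\frac Y{a_1}-\frac{X^2}{a_2^3}-\frac{Y^2}{a_1^3}+O(\|(X,Y)\|^3).\tag{4}$$
*For every $\xi_0$, the differential of $\Delta_+$ at $X=Y=0$, with $\xi=\xi_0$ fixed, is*
$$d\Delta_+=\frac{4\pi\sin\pi a_1}{a_1a_2}\,(a_1\,dX+a_2\,dY),\tag{5}$$
*with removable singularities filled in.*

*Proof.* If $X=0$, the point $\zeta=\infty$ is a regular singularity and $c_1=a_1^2/4$. Likewise, if $Y=0$, then $c_2=a_2^2/4$. With (3), this gives all terms of (4) except the coefficient $e$ of $XY$.

In $|\zeta|>1$, the only positive Laurent mode of (2) is $X\zeta$, and the coefficient of $\zeta^{-1}$ is $\frac34-\xi+Y$. Substituting a Floquet series gives
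$$c_1=\frac{a_1^2}4+\frac{2X(\frac34-\xi+Y)}{a_1^2-1}+O(X^2).$$
Comparing the coefficients of $XY$ in (3), we find
$$a_1e+\frac2{a_1a_2}=\frac{2(1-1/a_1)}{a_1^2-1}=\frac2{a_1a_2}.$$
So $e=0$. Formula (5) follows from (4) and continuity in $\xi_0$. ∎

## 4. The spheres $A$ and $B$

Consider a sphere with weights $n,n'$ at $x=1,-1$. A potential on it is determined by $c=q(0)$, $c'=q(\infty)$ and the residue $H$ at $1$. Let $F,F'$ be its obstructions at $1,-1$.

Suppose first that $c=c'=a^2/4$, so that
$$q=\frac{a^2}4+\frac{n(n+1)x}{(x-1)^2}-\frac{n'(n'+1)x}{(x+1)^2}+\frac{2Hx}{x^2-1}.$$
Put $\sigma=(x-1)/(x+1)$ and $y=(1-\sigma^2)^{a/2}\sum g_j\sigma^j$. The differential equation becomes
$$[j(j+1)-n(n+1)]g_{j+1}+[n'(n'+1)-(j+a-1)(j+a)]g_{j-1}=2Hg_j.\tag{6}$$
The equations with $-n\le j\le n$ define a tridiagonal matrix with zero diagonal. Let $\chi(a,h)$ be its characteristic polynomial, and put $D(a)=\partial_h\chi(a,0)$. The point $x=1$ is log-free exactly when $\chi(a,2H)=0$.

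For $l\ge0$, let $\Sigma_l=\{1-l,3-l,\dots,l-1\}$, a set of $l$ integers. Put $R=\Sigma_{n'+n+1}\sqcup\Sigma_{n'-n}$.

**Lemma 4.**

1. *For $a\in\mathbb Z$, the roots of $\chi(a,\cdot)$ are simple. Up to a constant, $F=\chi(a,2H)$.*
2. *$D$ is even and has exactly $2n$ roots, all simple and non-integral.*
3. *$D(a-1)$ and $D(a+1)$ never both vanish.*
4. *Let $a\in\mathbb Z$ and $H=0$. There is a nonzero solution that is $O(x^{|a|/2})$ at $0$ and $O(x^{-|a|/2})$ at $\infty$ if and only if $a\in R$.*

*Proof.* (1) Let $a\ge0$ be an integer. The products of opposite off-diagonal entries are
$$[j(j+1)-n(n+1)]\,[n'(n'+1)-(j+a)(j+a+1)],\qquad -n\le j<n.$$
They are negative for $j<n'-a$, zero for $j=n'-a$, and positive for $j>n'-a$.

So the matrix is block triangular, with one block possibly empty. The block with indices $j\le n'-a$ has simple imaginary spectrum, and the other has simple real spectrum. A block has the eigenvalue $0$ exactly when its size is odd, and this holds for just one of the two. So the roots are simple.

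The polynomials $F$ and $\chi(a,2H)$ have degree $2n+1$ in $H$, constant leading coefficients, and the same zeros. They are therefore proportional. In particular $\chi$ is even in $a$, which covers negative $a$.

(2) For $a=n'-n+2k$ with $0\le k\le n$, the real block has size $2k$. So $D(a)$ has sign $(-1)^k$, and $D$ has $n$ positive roots. It is even of degree at most $2n$, and by (1) it has no integral root.

(3) Put $\alpha=(n'-n+1)/2$ and $\beta=-(n+n')/2$. For $H=0$, (6) gives the solution
$$y=\sigma^{-n}(1-\sigma^2)^{a/2}f_a(\sigma^2),\qquad f_a(t)={}_2F_1(\alpha+\tfrac a2,\beta+\tfrac a2;\alpha+\beta;t).$$
Up to a nonzero factor, $D(a)$ equals $\operatorname{Res}_{\sigma=0}y^2\,d\sigma/\sigma$. By Euler's transformation, this is the coefficient of $t^n$ in $f_af_{-a}$.

The product $f_af_{-a}$ is the standard generating function of the Wilson polynomials with parameters $(\alpha,\beta,\alpha,\beta)$ and argument $-a^2/4$ [KLS, §9.1]. Their difference equation, in the same section, is a linear relation between $D(a-2)$, $D(a)$ and $D(a+2)$. Its outer coefficients are
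$$\frac{(\alpha\mp a/2)^2(\beta\mp a/2)^2}{a(a\mp1)},$$
which are finite and nonzero for $a\notin\mathbb Z$. Two roots differing by $2$ would therefore produce infinitely many roots.

(4) Take $a\ge0$. Such a solution exists exactly when (6) has a nonzero finitely supported solution. Its lowest index must be $-n$ or $n+1$, and its highest must be $n'-a$. For $H=0$ the two parities decouple. So the condition is $n'-a\in\{-n,n+1\}+2\mathbb Z_{\ge0}$, which says $a\in R$. ∎

Now let $c,c'$ be arbitrary, and let $C=\{F=F'=0\}$. For an integer $k\ge0$, let $C_k$ be the union of the components of $C$ lying over the curve $(c,c')=(\lambda^2,(\lambda+k)^2)$.

**Lemma 5.**

1. *$C=\bigcup_{k=0}^{n+n'}C_k$. In the $(\lambda,H)$-plane, $C_k$ is given by a polynomial with leading form $\prod_\mu(H-2\mu\lambda)$, where $|\mu|\le n$ and $|k-\mu|\le n'$.*
2. *Let $l,l'\in\frac12\mathbb Z_{\ge0}$ with $l+l'\in\mathbb Z$. Every point of $C_{l+l'}$ over $(c,c')=(l^2,l'^2)$ lies on $C_{|l-l'|}$.*
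3. *Every point of $C$ over $(\frac14,\frac14)$ with $H\ne0$ lies on $C_1$.*

*Proof.* (1) Let $t'$ be the residue at $-1$, so that $c'=c+H+t'$. By (C1), $C$ is finite and flat over the $c$-line. With $c=\lambda^2$, it has one branch
$$H=2\mu\lambda+O(1),\qquad t'=2\mu'\lambda+O(1)$$
for each $|\mu|\le n$ and $|\mu'|\le n'$. The monodromy traces at $0$ and $\infty$ agree. This forces $c'=(\lambda+\mu+\mu')^2$ on that branch.

(2) We may assume $ll'\ne0$. The solutions $y_0\sim x^{\sqrt c}$ and $y_\infty\sim x^{-\sqrt{c'}}$ are then holomorphic in the parameters near the given point. Along $C_{l+l'}$ they have the same monodromy multiplier, which is generically a simple eigenvalue. So they are proportional, also at the given point. There $y_0^2$ is a rational function vanishing at $0$ and $\infty$, so it has a pole $P\in\{\pm1\}$.

Impose $\sqrt c-\sqrt{c'}=l-l'$, together with the log-free condition at the other pole if there is one. This defines a germ of positive dimension. On it, the monodromies $M$ and $MM_P$ around a small and a large circle multiply $y_0$ and $y_\infty$, respectively, by reciprocal numbers. Hence the Wronskians satisfy
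$$\operatorname{Wr}(y_0,y_\infty)=\operatorname{Wr}(y_0,M_Py_\infty).$$
Here $M_P=1+F_P\mathsf E$, where $\mathsf E$ is nilpotent and its kernel is spanned by the solution vanishing at $P$. By the choice of $P$, $\operatorname{Wr}(y_0,\mathsf Ey_\infty)\neq0$. So $F_P=0$, and the germ lies in $C_{|l-l'|}$.

(3) The polynomial defining $C_1$ divides the restriction of $F$ and has degree at least $2n$ in $H$. So the fibre of $C_1$ contains at least $2n$ of the $2n+1$ simple roots of $\chi(1,2H)$. The symmetry $x\mapsto1/x$ makes this fibre invariant under $H\mapsto-H$. It therefore contains every nonzero root. ∎

We attach subscripts $A,B$ to $\chi,D,R$ for the two spheres.

## 5. The even singular points

Near a point $q_0\in V_0$ with $\xi_0=\eta_0$, we use one of two charts.

**Resonant chart.** By Lemma 4(1), $\mathcal M=\{F_A=F_B=0\}\subset\mathcal N$ is a manifold with coordinates $(\xi,\eta,u,v)$.

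**Non-resonant chart.** The set $\mathcal N'=\{\Delta_+=\Delta_-\}\subset\mathcal N$ is a manifold with coordinates $(\nu,H_A,H_B,u,v)$. Here $\Delta_\pm=2\cos2\pi(\nu-\frac14)$ and $\nu(q_0)=\xi_0$. On $\mathcal N'$,
$$\xi=\Xi(\nu,X,Y,u,v),\qquad\eta=\Xi(\nu,-X,-Y,u,v),\tag{7}$$
where $\Xi$ is holomorphic and $\Xi(\xi_0,X,Y,0,0)$ is given by (4). For $v=0$ we have $c_2=c_3=(\nu+\frac14)^2$, so $F_B=\chi_B(2\nu+\frac12,2H_B)$.

Call an even point of $\mathcal V$ *good* if, in some neighbourhood of it, all points of $\mathcal S$ are even and are ordinary nodes of their fibres.

**Proposition 6.** *Let $q_0\in V_0$ be even.*

1. *If $q_0$ is resonant, it is good. Each nearby fibre has one node near $q_0$ if $a_1\in R_A$ and $a_2\in R_B$, and none otherwise.*
2. *If $q_0$ is non-resonant, all even points near $q_0$ with $v=0$ and $u\ne0$ are good. For small $u\neq0$, and $v$ small depending on $u$, the number of even nodes near $q_0$ equals the number of zeros among $D_A(a_1)$ and $D_B(a_2)$.*

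*Proof.* (1) On $\mathcal M$, the function $\Delta_+-\Delta_-$ vanishes on the even locus $\xi=\eta$. At $u=v=0$ it is a unit times $(\xi-\eta)(\xi+\eta-2\xi_0)$. So its zero set consists of two smooth hypersurfaces, which meet in one node in each fibre. By Lemma 2, $\mathcal V$ is locally either the even hypersurface or the union of both. The latter occurs exactly when $\dim T_{q_0}V_0=2$.

Let $\psi$ be tangent to the central fibre of $\mathcal M$ at $q_0$, and restrict it to the sphere $A$.

Suppose $a_1\in R_A$, and take $y$ as in Lemma 4(4). The form $\psi y^2dx/x$ has no residue at $0$ or $\infty$. When $a_1=0$, this uses $dc_1=dc_4=0$, which follows from (3). The rational function $y^2$ is nonconstant, so it has a pole at $1$ or $-1$. The residue theorem thus gives a nontrivial relation between $dF_A$ and $dF_A'$, valid on the whole tangent space of the central fibre of $\mathcal N$. Since $dF_A\ne0$ whenever $F_A$ is present, we get $dF_A'(\psi)=0$.

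Suppose $a_1\notin R_A$. Then $a_1\ne0$. The solution $y_0\sim x^{|a_1|/2}$ and its reflection $y_0(1/x)$ are independent, and both have multiplier $(-1)^{a_1}$. Their product is rational, with equal nonzero values at $0$ and $\infty$. The residue theorem now gives $dc_1=dc_4$ on $T_{q_0}V_0$. Hence $d\xi=d\eta$ there.

The same applies to $B$, and (1) follows.

(2) We first show that $\mathcal V=\{F_A=F_B=0\}$ in $\mathcal N'$. Where $F_A=0$, we have $\Delta_--\Delta_+=F_A'\operatorname{tr}(M\mathsf E)$, with $M,\mathsf E$ as in Lemma 5 and $P=-1$. This trace is nonzero unless the solution vanishing at $-1$ is an eigenvector of $M$. At $q_0$, such an eigenvector would be $x^{\pm a_1/2}$ times a rational function with at least $n'+1$ zeros and at most $n$ poles. That is impossible. So $F_A'$ is redundant, and likewise $F_B'$.

The functions $F_A,F_B$ are odd in $(H_A,H_B)$. The even singular points are the zeros of
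$$\delta(\nu,u,v)=\det\frac{\partial(F_A,F_B)}{\partial(H_A,H_B)}\Big|_{H_A=H_B=0}.$$
At a zero that is simple in $\nu$, the matrix has corank one. The implicit function theorem then reduces the equations to $h\,f(\nu,h^2,u,v)=0$, where $f|_{h=0}$ is a unit times $\delta$. Such a point is a good node.

Up to constants,
$$\delta(\nu,u,0)=d(\nu,u)\,D_B(2\nu+\tfrac12),\qquad d(\nu,0)=D_A(2\nu-\tfrac12).$$
By Lemma 4(2), it remains only to show that $d(\xi_0,u)\not\equiv0$ when $D_A(a_1)=D_B(a_2)=0$.

For $v=0$ and $u\ne0$, the pieces $-,A,+$ form one sphere, whose log-free equations are rational in $u$. Fix $c_2=c_3=a_2^2/4$. The log-free condition at $u$ for an even potential on this sphere is
$$\Big(\xi+\frac{1+u^2}{4(1-u^2)}\Big)^2=\frac{a_2^2}4+\frac{(n+\frac12)^2u}{(1-u)^2}-\frac{(n'+\frac12)^2u}{(1+u)^2}.\tag{8}$$

This curve is irreducible. Otherwise, $(1-u^2)^2$ times the right side would be the square of a quadratic polynomial $S$, with
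$$S(0)=\pm a_2/2,\qquad S(1)=\pm(2n+1),\qquad S(-1)=\pm(2n'+1).$$
Since $S^2$ is palindromic and $S(1)\ne0$, the polynomial $S$ is palindromic. Then $S(1)+S(-1)=4S(0)$, which forces $a_2\in\mathbb Z$, a contradiction.

The curve (8) has two points over $u=0$. At both, the conditions at $u^{\pm1}$ determine $\xi,\eta$ locally in terms of $(H_A,u)$. So $d(\xi_0,u)=\partial F_A/\partial H_A$ extends to a rational function on (8). Its values at these two points are, up to a constant, $D_A(a_2-1)$ and $D_A(a_2+1)$. By Lemma 4(3), it is not identically zero. ∎

**The count.** By Proposition 6, on a nonempty open subset of $U$ the even singular points are nodes, and their number is
$$2n_2+2n_3+\#\{a\in R_A:\ a+1\in R_B\}.$$
The set $\{a\in\Sigma_l:\ a+1\in\Sigma_{l'}\}$ has $\min(l,l')$ elements if $l-l'$ is odd, and is empty otherwise. We have
$$R_A=\Sigma_{n_0+n_3+1}\sqcup\Sigma_{n_0-n_3},\qquad R_B=\Sigma_{n_1+n_2+1}\sqcup\Sigma_{n_1-n_2}.$$
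So the last term of the count equals
$$n_1-n_2+\begin{cases}\min(n_0-n_3,\ n_1+n_2+1),&N\text{ even},\\ \min(n_0+n_3,\ n_1+n_2)+1,&N\text{ odd}.\end{cases}$$
The total is $I$.

## 6. There are no other singular points

A dot denotes differentiation along a tangent vector $\phi$ from Lemma 1, with $u,v$ fixed. Near $x=u$, in the local coordinate $w=\log(x/u)$, a log-free potential has the expansion
$$q=\tfrac34w^{-2}-\xi w^{-1}+\xi^2+O(w).$$
The potential $\iota q$ has the same expansion with $\eta$ in place of $\xi$. Since $\phi$ is odd, we obtain the exact identities
$$\dot\xi+\dot\eta=0,\qquad(\xi-\eta)\dot\xi=0.\tag{9}$$

At most resonant points, formula (5) gives no information. The next two lemmas replace it.

For $\mathbf m=(\epsilon,L,L')\in\mathbb C^3$ and $T\ne0$, put
$$\mathsf A_T(\mathbf m)=\begin{pmatrix}\epsilon&L\\TL'&-\epsilon\end{pmatrix},\qquad \mathsf B_T(\mathbf m)=\begin{pmatrix}\epsilon&TL\\L'&-\epsilon\end{pmatrix}.$$
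These are conjugate by $\operatorname{diag}(T,1)$. Given $T_\pm$ and invertible matrices $G_A,G_B$, say that $(\mathbf m_+,\mathbf m_-)$ *matches* if
$$\mathsf A_{T_-}(\mathbf m_-)=G_A\mathsf A_{T_+}(\mathbf m_+)G_A^{-1},\qquad \mathsf B_{T_-}(\mathbf m_-)=G_B\mathsf B_{T_+}(\mathbf m_+)G_B^{-1}.$$

**Lemma 7.** *Consider sequences with $T_\pm\to0$, with $T_-/T_+\to0$ or $\infty$, and with $G_A^{\pm1},G_B^{\pm1}$ bounded. Suppose that:*

* *$\mathbf m_\pm$ are bounded and match;*
* *$\boldsymbol\omega_\pm=(\omega_\pm,\kappa_\pm,\kappa'_\pm)$ match up to bounded errors;*
* *the vectors $\dot{\mathbf m}_\pm$ defined by $\mathsf A_{T_\pm}(\dot{\mathbf m}_\pm)=[\mathsf A_{T_\pm}(\boldsymbol\omega_\pm),\mathsf A_{T_\pm}(\mathbf m_\pm)]$ are bounded.*

*Then $\dot\epsilon_\pm=O(|T_\pm|^{1/2})$.*

*Proof.* Assume $T_-=o(T_+)$. For each sign, put $K=\kappa L'-\kappa'L$. The bracket gives
$$\dot\epsilon=TK,\qquad \omega L-\kappa\epsilon=O(1),\qquad\kappa'\epsilon-\omega L'=O(1).$$
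Thus $\boldsymbol\omega\wedge\mathbf m$ has components $K,O(1),O(1)$. It follows that
$$\epsilon K=O(\|\mathbf m\|),\qquad\omega K=O(\|\boldsymbol\omega\|).\tag{10}$$

Matching gives a bounded linear map $\Lambda$ with $\mathbf m_-=\Lambda\mathbf m_+$ and $\boldsymbol\omega_-=\Lambda\boldsymbol\omega_++O(1)$, and similarly in the other direction. Hence $1+|K_+|\asymp1+|K_-|$. It suffices to prove $K_+=O(|T_+|^{-1/2})$.

Suppose instead that $\varepsilon=1/|K_+|$ satisfies $\varepsilon^2=o(T_+)$ along a subsequence. Subtract a multiple of the pair $\mathbf m_\pm$ from the pair $\boldsymbol\omega_\pm$ to make $\boldsymbol\omega_+\perp\mathbf m_+$. Since $\mathbf m_+$ is bounded, $\|\boldsymbol\omega_+\|^{-1}=O(\varepsilon)$. Now rescale both pairs so that $\mathbf m_+$ and $\boldsymbol\omega_+$ are orthonormal. Both pairs are then bounded and match up to $O(\varepsilon)$. By (10), all their first components are $O(\varepsilon)$.

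Some bounded linear combination of the two pairs therefore has $+$ component $(O(\varepsilon),1,0)$. Write $G_A=(g_{ij})$. The matching of this combination at $A$ gives $g_{21}^2=o(1)$ and $g_{11}g_{21}=O(\varepsilon)$. Since $G_A^{-1}$ is bounded, $g_{21}=O(\varepsilon)$.

The lower left entry of the exact relation $G_A\mathsf A_{T_+}(\mathbf m_+)=\mathsf A_{T_-}(\mathbf m_-)G_A$ reads
$$g_{22}T_+L'_+=g_{11}T_-L'_--g_{21}(\epsilon_++\epsilon_-)=o(T_+).$$
So $L'_+\to0$. The same argument at $B$, using $(O(\varepsilon),0,1)$, gives $L_+\to0$. This contradicts $\|\mathbf m_+\|=1$. ∎

**Lemma 8.** *Let $q_0$ be resonant with $\xi_0\ne\eta_0$. Take points of $\mathcal V$ tending to $q_0$ with $|v|=|u|^{\sqrt2}\ne0$. Their monodromy is eventually non-scalar. If $a_1a_2\ne0$, and $\phi=\mathcal L\Omega$ are tangent vectors as in Lemma 1 with $\dot\xi=\dot\eta=0$, then*
$$a_1\dot X+a_2\dot Y=o(|\dot X|+|\dot Y|).\tag{11}$$

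*Proof.* **Step 1: one neck.** Neck $j$ has plumbing coordinates $s,s'$ with $ss'=t\in\{u,v\}$, where $s$ is of order one at the end nearer to $A$. Up to sign, $d/dw$ is $\theta=s\partial_s-s'\partial_{s'}$. By (1), the matrix $\mathcal A=\left(\begin{smallmatrix}0&1\\q&0\end{smallmatrix}\right)$ of the associated system is a convergent series in $s,s'$. Its value $\mathcal A_0$ at $q_0$ and $s=s'=0$ has eigenvalues $\pm k/2$, where $k=|a_j|$.

There is a Poincaré–Dulac gauge transformation, holomorphic in $s,s'$ and in the parameters on $\mathcal N$, that removes all non-resonant terms. Indeed, on absolutely convergent series, $\theta-\operatorname{ad}\mathcal A_0$ has a bounded inverse on the non-resonant part, where its eigenvalues are nonzero integers. Also $\mathcal A-\mathcal A_0$ has small norm on a small bidisc. So the Banach inverse function theorem applies.

If $k=0$, the resulting matrix is constant along the neck. If $k>0$, it is, up to sign,
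$$\begin{pmatrix}k/2+\epsilon&Ls^k\\L's'^k&-k/2-\epsilon\end{pmatrix},$$
with $\epsilon,L,L'$ holomorphic on $\mathcal N$. The further gauges $\operatorname{diag}(s^{k/2},s^{-k/2})$ and $\operatorname{diag}(s'^{-k/2},s'^{k/2})$ turn it into the constant matrices $\mathsf A_{t^k}(\epsilon,L,L')$ and $\mathsf B_{t^k}(\epsilon,L,L')$. We use these two frames at fixed base points at the two ends of the neck.

In each frame the system reads $\Psi'=m\Psi$, where $m$ has small eigenvalues and $e^{2\pi im}$ is $\pm$ the monodromy. Transport across a piece is an invertible matrix $G$, holomorphic on $\mathcal N$. If the piece is log-free, $G$ conjugates the matrices $m$ at its two ends, by uniqueness of the logarithm.

**Step 2: joining necks 1 and 2.** Put $T_+=u^{|a_1|}v^{|a_2|}$, and suppose $a_1a_2\ne0$. The transport $G$ across the piece $+$ has $G_{22}\ne0$ at $q_0$. Otherwise a solution on that sphere would decay at both ends, and its square would be rational with at least $|a_1|+|a_2|\ge3$ zeros and at most one pole.

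So $G$ is an upper triangular matrix times a lower triangular one. Absorb the lower factor into the frames of neck 1, and the upper factor into those of neck 2. These changes remain holomorphic and invertible at the far ends of the necks. Now $G=1$. The common matrix $m$ on the piece $+$ has its upper right entry divisible by $u^{|a_1|}$ and its lower left entry divisible by $v^{|a_2|}$. Hence its values at the $A$-end and the $B$-end are $\mathsf A_{T_+}(\mathbf m_+)$ and $\mathsf B_{T_+}(\mathbf m_+)$, with $\mathbf m_+$ holomorphic on $\mathcal N$.

Treat necks 4 and 3 in the same way, with $T_-=u^{|a_4|}v^{|a_3|}$. Let $G_A,G_B$ be the transports across $A,B$. If some neck has $k=0$, then $m$ is the same at both its ends. In that case we use the frames of the other neck of its pair, and absorb the transport across the intervening piece $\pm$ into $G_A$ or $G_B$. In all cases, $\mathbf m_\pm$ match on $\mathcal V$.

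Since $\xi_0\ne\eta_0$, we have $(|a_1|,|a_2|)\ne(|a_4|,|a_3|)$. As $\sqrt2$ is irrational, $T_-/T_+\to0$ or $\infty$. If the monodromy were scalar, then $m=0$, and $G_B\operatorname{diag}(T_+,1)$ would be proportional to $\operatorname{diag}(T_-,1)G_A$. Comparing condition numbers would give $|T_+|\asymp|T_-|$. So the monodromy is eventually non-scalar.

**Step 3: the tangent vector.** Normalize $\max(|\dot H_A|,|\dot H_B|)=1$. The formula $\dot y=\Omega y'-\frac12\Omega'y$ defines a single-valued traceless matrix $\widehat\Omega$ with $\widehat\Omega'=[\mathcal A,\widehat\Omega]+\dot{\mathcal A}$. A gauge $P$ replaces it by $P^{-1}\widehat\Omega P-P^{-1}\dot P$. In our frames, therefore,
$$\widehat\Omega'=[m,\widehat\Omega]+\dot m.$$
Since $\operatorname{ad}m$ has small eigenvalues, all nonzero Fourier modes of $\widehat\Omega$ vanish. So $\widehat\Omega$ is constant along each neck, and $\dot m=[\widehat\Omega,m]$. Across a piece it becomes $G\widehat\Omega G^{-1}+\dot GG^{-1}$, and $\dot G$ is bounded.

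The values of $\widehat\Omega$ thus define vectors $\boldsymbol\omega_\pm$ satisfying the hypotheses of Lemma 7. We conclude that
$$\dot\epsilon_+=O(|T_+|^{1/2})=O(|u|^{3/2})=o(|v|)=o(|\dot X|+|\dot Y|).$$

It remains to compute $\dot\epsilon_+$. On $uv=0$, the eigenvalues of $m$ are $\pm\epsilon_+$. Hence, up to sign,
$$\epsilon_+|_{v=0}=\sqrt{c_2}-|a_2|/2,\qquad\epsilon_+|_{u=0}=\sqrt{c_1}-|a_1|/2.$$
The sign is the same in both formulas, because the right sides agree and are nonconstant on $u=v=0$.

The second expression does not depend on $H_A$, and the first does not depend on $H_B$. So $\partial\epsilon_+/\partial H_A$ is divisible by $u$, and $\partial\epsilon_+/\partial H_B$ is divisible by $v$. Evaluating the quotients at $q_0$ by (3) gives
$$\dot\epsilon_+=\pm(\dot X/a_2+\dot Y/a_1)+o(|\dot X|+|\dot Y|).$$
This proves (11). ∎

**Proposition 9.** *For small $(u,v)$ outside an analytic curve, every singular point of the fibre is even.*

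*Proof.* Suppose not. By Lemma 2, there is an irreducible two-dimensional germ $Z\subset\mathcal S$ at some $q_0\in V_0$, finite over $U$, whose general point is non-even. At a general point, $Z\to U$ is a local isomorphism. So Lemma 1 applies there once the monodromy is known to be non-scalar. The sets $Z\cap\{u=0\}$ and $Z\cap\{v=0\}$ are curves through $q_0$, finite over the coordinate axes.

**Case 1: $\xi_0\ne\eta_0$.** Take general points of $Z$ tending to $q_0$ with $|v|=|u|^{\sqrt2}$. Their monodromy is non-scalar, by Lemma 8 if $q_0$ is resonant and trivially otherwise. By (9), $\dot\xi=\dot\eta=0$, so $(\dot X,\dot Y)\ne0$.

Then (11) holds. If $a_1\in\mathbb Z\setminus\{0,-1\}$, this is Lemma 8. Otherwise it follows from (5) and $\dot\Delta_+=0$. Applying $\iota$, we also get $a_4\dot X+a_3\dot Y=o(|\dot X|+|\dot Y|)$. These two estimates are incompatible, because
$$a_1a_3-a_2a_4=2(\xi_0-\eta_0)\ne0.$$

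**Case 2: $\xi_0=\eta_0$ and $q_0$ is resonant.** In the chart $\mathcal M$, tangent spaces of fibres have dimension at most 2, so Lemma 1 applies. Also $(\dot\xi,\dot\eta)\ne0$. By (9), $\xi=\eta$ on $Z$.

By Proposition 6(1), $q_0$ is not even. By symmetry we may assume $H_A(q_0)\ne0$. Take a point of $Z$ near $q_0$ with $v=0$ and $u\ne0$. For $\xi=\eta$ and $v=0$, the function $c_2-c_3$ is odd in $X$, so (3) gives
$$c_2-c_3=(-2+o(1))X\ne0.$$
On the other hand, $\cos2\pi\sqrt{c_2}=\cos2\pi\sqrt{c_3}$. It follows that $a_2\ne0$ and $c_2\ne a_2^2/4$.

Hence $c_2,c_3$ are coordinates on this fibre of $\mathcal M$, and $d(\Delta_+-\Delta_-)\ne0$ there. So the point is a smooth point of its fibre, a contradiction.

**Case 3: $\xi_0=\eta_0$ and $q_0$ is non-resonant.** Work in $\mathcal N'$. At general points of $Z$ we have $\dot\nu=0$, and both $(X,Y)$ and $(\dot X,\dot Y)$ are nonzero. Let $(x_1,y_1)$ and $(x_2,y_2)$ be limits of their unit directions along a sequence tending to $q_0$. By (4), (7) and (9),
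$$\frac{x_1x_2}{a_2^3}+\frac{y_1y_2}{a_1^3}=0,\qquad\Big(\frac{x_1}{a_2}+\frac{y_1}{a_1}\Big)\Big(\frac{x_2}{a_2}+\frac{y_2}{a_1}\Big)=0.$$
So one vector is proportional to $(a_2,-a_1)$ and the other to $(a_2^2,a_1^2)$. No coordinate vanishes. Thus both variables $H_A,H_B$ are present, and at general points of $Z$ near $q_0$,
$$|uH_A|\asymp|vH_B|,\qquad|u\dot H_A|\asymp|v\dot H_B|.$$

The first relation gives $H_A=0$ on $Z\cap\{v=0\}$ and $H_B=0$ on $Z\cap\{u=0\}$. So $q_0$ is even.

The second relation shows that $\partial/\partial H_B$ is tangent to the fibre at points of $Z$ with $v=0$ and $u\ne0$. At these points, $2H_B$ is a multiple root of $\chi_B(2\nu+\frac12,\cdot)$. By Lemma 4(1), only finitely many pairs $(\nu,H_B)$ have this property. So $H_B$ is constant on $Z\cap\{v=0\}$, and hence zero.

These points are therefore even, and by Proposition 6(2) they are good. Then an open subset of $Z$ consists of even points, a contradiction. ∎

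By Proposition 9 and the count in §5, the generic curve $\overline V$ has exactly $I$ singular points. Each is a node with one branch on $V^{(0)}$. In particular, $\overline V^{(1)}$ is smooth.

## 7. Irreducibility and the genus

**Lemma 10.** *The set of non-even points of $V_0$ is connected.*

*Proof.* In the $(\xi,\eta)$-plane, consider the following lines, with labels $(k_A,k_B)$:
$$P_k:\ \eta=\xi+k,\quad(|k|,|k|);\qquad\qquad Q_k:\ \xi+\eta=\tfrac12-k,\quad(|k|,|k-1|).$$
Call a line $\ell$ *admissible* if $k_A\le n_0+n_3$ and $k_B\le n_1+n_2$. Let $C(\ell)$ be the set of points over $\ell$ whose potentials on $A$ and $B$ lie on $C_{k_A}$ and $C_{k_B}$ respectively. Since $V_0$ has no isolated points, (3) and Lemma 5(1) show that $V_0$ is the union of the curves $C(\ell)$ with $\ell$ admissible.

In the coordinates $(\xi,H_A,H_B)$, the closure of $C(\ell)$ in $\mathbb P^3$ is a complete intersection, hence connected. By Lemma 5(1), it is smooth at infinity. So $C(\ell)$ is connected.

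For $k\ne0$, the curve $C(P_k)$ has no even points. The even points of $C(Q_k)$ are resonant, and the chart $\mathcal M$ shows that they are smooth points of $C(Q_k)$. Removing them does not disconnect it.

Let $P_j$ and $Q_k$ be admissible. At their crossing, the two labels for each sphere have the form $l+l'$ and $|l-l'|$ of Lemma 5(2). So $C(P_j)$ meets $C(Q_k)$, and for $j\ne0$ the intersection is non-even. The lines $P_1,Q_0,Q_1$ are admissible. Hence the non-even points of all the curves $C(\ell)$ with $\ell\ne P_0$ form one connected set.

Finally, take a non-even irreducible component of $C(P_0)$. If $H_B\not\equiv0$ on it, choose a point of it over $\xi=\eta=\frac14$. There $H_B\ne0$, by Lemma 4(1). By Lemma 5(3), this non-even point lies on $C(Q_0)$. If $H_A\not\equiv0$, use $\xi=\eta=-\frac14$ and $Q_1$ instead. ∎

**Proof of the Theorem.** Part 2 and the smoothness in part 1 are already proved.

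Restrict $\mathcal V$ to a small disc in a general line through the origin of $U$. Choose small Milnor balls around the singular points of $V_0$. By Lemma 2, the family is topologically trivial outside these balls.

In a ball around a non-even point, the nearby fibre is smooth, by Proposition 9. It is also connected, because the nearby fibre in a flat deformation of a reduced curve singularity is connected [BG, §4.2].

Remove from the nearby fibre the component $V^{(0)}$ and the balls around the even points. By Lemma 10, what remains is smooth and connected, so it lies in a single irreducible component. Every component of $V^{(1)}$ is unbounded and therefore meets this set. Hence $V^{(1)}$ is irreducible, which completes part 1.

The curve $\overline V$ is now the union of a smooth rational curve and a smooth curve of genus $g$, meeting in $I$ nodes. So $p_a=g+I-1$, and (C3) gives the formula for $g$.

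The finite fixed points of $\iota$ on $\overline V^{(1)}$ are the $I$ nodes. At infinity, $\iota$ acts on the class $\pm(\mu_0,\dots,\mu_3,\mu_p,\mu_{-p})$ by exchanging $\mu_p$ and $\mu_{-p}$. The fixed classes are the $W_1$ classes with $\mu_p=\mu_{-p}$, together with the class $\pm(0,0,0,0,\frac12,-\frac12)$, which lies on $\overline V^{(0)}$. The Riemann–Hurwitz formula gives
$$2g-2=2(2\hat g-2)+I+W_1 ,$$
which is the formula for $\hat g$. ∎
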